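\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{Theorem}{section}
\numberwithin{equation}{section}

\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\dd}{{\rm d}}
\newcommand{\kb}{\bar\kappa}

\title{\LARGE\sc Homaloidal hypersurfaces, vanishing Hessians and the Kodaira dimension of the complement}
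\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove structure theorems for homaloidal hypersurfaces in $\p^r$, with no restriction on dimension, degree or singularities. The polar degree of a hypersurface always exceeds the logarithmic Kodaira dimension of its complement, and the union of $r+1$ independent hyperplanes is the only homaloidal hypersurface for which this dimension is not $-\infty$. If the complement of a homaloidal hypersurface has a dominant morphism to a smooth variety of log general type, then all hypersurfaces pulled back from that variety have vanishing Hessian, and any of them can be added to the given hypersurface without destroying birationality. The same conclusion holds for a morphism along which an adjoint divisor is sufficiently positive. As applications we bound the degree of log canonical homaloidal hypersurfaces and describe those with many irreducible components.
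\end{abstract}

\section*{Introduction}

Let $X=V(f)\subset\p^r$ be a reduced complex hypersurface of degree $d$. The partial derivatives of $f$ define its \emph{polar map} $\p^r\dasharrow{\p^r}^*$, whose degree $\delta=\delta(f)$ is the \emph{polar degree} of $X$. The two lowest values of $\delta$ have a long history. One has $\delta=0$ when $X$ has \emph{vanishing Hessian}, the case studied by Hesse and by Gordan and Noether \cite{GN}. When $\delta=1$ the polar map is a Cremona transformation, and $X$ is called \emph{homaloidal}.

Homaloidal hypersurfaces have been classified under strong extra assumptions: for plane curves by Dolgachev \cite{Do}, for hyperplane arrangements by Dimca and Papadima \cite{DP} and Bruno \cite{Br}, and for isolated singularities by Huh \cite{Hu}. In all these cases $d\leq r+1$. Ciliberto, Russo and Simis \cite{CRS} showed that no such bound holds in general, by constructing irreducible examples of arbitrarily large degree for every $r\geq3$. Their main construction passes through hypersurfaces with vanishing Hessian, and they asked how the two classes are related. For arbitrary singularities, the known tools include the topological formula of \cite{DP} and the lower bounds by vanishing cycles of Siersma and Tib\u ar \cite{ST}.

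Our first aim is to show that a small polar degree severely restricts the birational geometry of the complement $U=\p^r\setminus X$. Write $\kb(U)$ for its logarithmic Kodaira dimension. We prove the sharp inequality
$$\delta\geq\kb(U)+1,$$
and we show that equality forces a torus of dimension $r-\kb(U)$ to act linearly on $X$. It follows that \emph{the complement of a homaloidal hypersurface has $\kb=-\infty$, unless $X$ consists of $r+1$ independent hyperplanes} (Theorem~\ref{kod}). In particular the bound $d\leq r+1$ does hold whenever the pair $(\p^r,X)$ is log canonical.

Our second aim concerns the relation between the two classes. Suppose that forms $F_0,\dots,F_n$ define a non-constant morphism $\pi$ on $U$. We call $\pi$ a \emph{Gordan--Noether map} for $X$ if every non-zero form $G=\Theta(F_0,\dots,F_n)$ has vanishing Hessian and satisfies $\delta(fG)=\delta(f)$. A homaloidal hypersurface with such a map therefore comes with a whole algebra of forms with vanishing Hessian, and it is contained in homaloidal hypersurfaces of unbounded degree. The main result is that \emph{if $X$ is homaloidal, every dominant morphism from $U$ to a smooth variety of log general type, of dimension $m\geq1$, is a Gordan--Noether map}. Moreover $2m<r$, and $\p^r$ is swept out by $m$-dimensional linear spaces each of which meets $X$ only along a hyperplane (Theorem~\ref{main} and Corollary~\ref{structure}). There is a parallel statement when $X$ has vanishing Hessian. As a consequence, every homaloidal hypersurface with more than $r+1$ components admits a Gordan--Noether map, and all but at most $r-2$ of its components come from the target (Corollary~\ref{components}).

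The complements of the irreducible examples of large degree need not map to varieties of log general type. For these we prove a second criterion, which detects Gordan--Noether maps by the positivity of an adjoint divisor (Theorem~\ref{adjoint}). We do not prove that \emph{every} homaloidal hypersurface of large degree admits such a map; this is left as Question~\ref{question}.

We start from the description of $\delta$ as the number of zeros of a logarithmic one-form, due to Fassarella and Pereira \cite{FP} (see also \cite{FM}). The idea of playing the Koszul complex of a one-form against a vanishing theorem comes from work on the existence of zeros of one-forms, by Zhang \cite{Zh}, Hacon and Kov\'acs \cite{HK}, Popa and Schnell \cite{PS}, Wei \cite{We} and Villadsen \cite{Vi}. In fact Wei's theorem already gives $\delta\geq1$ when $\kb(U)\geq0$. To treat homaloidal hypersurfaces one has to understand a form with exactly one zero, and to do so relative to a morphism.

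The paper is divided as follows. The first section collects the facts we need about the polar degree, together with the vanishing theorem used throughout. In the second section we turn linear forms vanishing on a fibre of the polar map into vector fields on a minimal model, which gives the inequality above. The third section studies the critical loci of the one-form along the fibres of a morphism. These loci are ruled by affine spaces, and the main theorem is proved on the variety parametrizing the rulings. The last section contains the adjoint criterion.

\section{Polar degree and logarithmic forms}

\subsection{Generalities}

We work over $\C$. Let $r\geq2$, let $V=\C^{r+1}$, and let $\p^r$ be the space of lines in $V$. The symbols $X,f,d,U,\delta$ keep the meaning they have in the Introduction. A \emph{log resolution} is a composite of blow-ups $\mu:Y\to\p^r$ with centres over $X$, such that $Y$ is smooth and the reduced divisor $D=\mu^{-1}(X)$ has simple normal crossings (snc). Then $\kb(U)$ is the Iitaka dimension of $K_Y+D$. On any birational model over $\p^r$ we write $H$ for the pull-back of the hyperplane class, and $H_\xi$ for the pull-back of the hyperplane defined by $\xi\in V^*$.

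Set
$$\varphi(x)=\frac{\nabla f(x)}{d\cdot f(x)}\in V^*,\qquad
\omega_\xi=\frac1d\,\dd\log\frac{f}{\xi^d}.$$
The map $\varphi$ lifts the polar map and is homogeneous of degree $-1$, so it has degree $\delta$. Euler's formula reads $\langle\varphi(x),x\rangle=1$. We identify $U\setminus H_\xi$ with $\{x\in V: f(x)\neq0,\ \xi(x)=1\}$. The value of $\omega_\xi$ at such a point is the covector $\varphi(x)-\xi$. The solutions of $\varphi(x)=\xi$ will be called the \emph{polar points} of $\xi$. The next lemma is contained in \cite{FP}.

\begin{Lemma}\label{zeros}
For general $\xi$ the divisor $D+H_\xi$ is snc. The zero scheme of $\omega_\xi$, as a section of $\Omega^1_Y(\log(D+H_\xi))$, is reduced and consists of the $\delta$ polar points. These avoid any proper closed subset given in advance.
\end{Lemma}

\begin{proof}
The first assertion is Bertini's theorem. The residue of $\omega_\xi$ along every component of $D+H_\xi$ is a non-zero constant, so there are no zeros on this divisor. On its complement the zero scheme is the general fibre of $\varphi$.
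\end{proof}

Put $\Omega_H^p=\Omega^p_{H_\xi}(\log D|_{H_\xi})$. Since $\omega_\xi$ has residue $-1$ along $H_\xi$, we have
\begin{equation}\label{split}
\Omega^p_Y(\log(D+H_\xi))|_{H_\xi}=\Omega_H^p\ \oplus\ \omega_\xi\wedge\Omega_H^{p-1},
\end{equation}
where the first summand is the image of $\Omega^p_Y(\log D)$. The same holds on higher models, with any snc divisor containing the preimage of $D$, as long as $\xi$ is chosen afterwards.

By \cite[Theorem 1]{DP}, every non-constant form $f$ satisfies
$\delta(f)=(-1)^r(1-\chi(V(f)\setminus H_\xi))$ for general $\xi$. In particular $\delta(f)$ depends only on the support of $V(f)$.

\begin{Lemma}\label{super}
If $f_1,f_2$ are coprime, then $\delta(f_1f_2)\geq\delta(f_1)+\delta(f_2)$. In particular, adding components does not decrease the polar degree.
\end{Lemma}

\begin{proof}
Let $S=V(f_1,f_2)\setminus H_\xi$. By inclusion--exclusion the difference of the two sides is $(-1)^r(\chi(S)-1)$, as noted in \cite{FM}. Now $S$ is the complex link of the vertex of a complete intersection cone of dimension $r-1$. By L\^e's theorem \cite{Le} it has the homotopy type of a bouquet of $(r-2)$-spheres.
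\end{proof}

\subsection{A vanishing theorem}

Let $\Delta=\sum\Delta_i$ be an snc divisor on a smooth projective variety $Z$. We say that a line bundle $L$ is \emph{$\Delta$-ample} if $L-\sum a_i\Delta_i$ is ample for some rational numbers $0\leq a_i<1$. This property is preserved if we add a nef line bundle to $L$ or enlarge $\Delta$. The following result goes back to Esnault and Viehweg \cite{EV}. It is the Serre dual of a case of \cite[Theorem 2.1.1]{AMPW}.

\begin{Theorem}\label{van}
If $L$ is $\Delta$-ample, then $H^q(Z,\Omega^p_Z(\log\Delta)\otimes L^{-1})=0$ for $p+q<\dim Z$.
\end{Theorem}

Suppose that $M$ is a big line bundle on $Z$. By Kodaira's lemma and resolution of singularities there are a birational morphism $\alpha:Z'\to Z$, an snc divisor $\Delta$ on $Z'$ and an effective divisor $N$ supported on $\Delta$, such that $\alpha^*M-N$ is $\Delta$-ample. One may require $\Delta$ to contain the preimage of any given divisor.

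For a complex of sheaves ending in degree $n$, a global section of the last term has a \emph{class} in the hypercohomology group $\HH^n$.

\section{The Kodaira dimension of the complement}

\begin{Theorem}\label{kod}
Suppose that $\kappa=\kb(U)\geq0$. Then:
\begin{enumerate}
\item[{\rm(i)}] $\delta\geq\kappa+1$;
\item[{\rm(ii)}] if $\delta=\kappa+1$, then $X$ is invariant under a torus of dimension $r-\kappa$ in ${\rm PGL}_{r+1}$;
\item[{\rm(iii)}] if $X$ is homaloidal, it is a union of $r+1$ independent hyperplanes.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Step 1: a minimal model.} The divisor $D$ is the support of an effective ample divisor $A$. For small rational $\varepsilon>0$ and general effective $A'\sim_\Q\varepsilon A$, the pair $(Y,D-\varepsilon A+A')$ is klt with big boundary, and its log canonical divisor is $\Q$-linearly equivalent to $K_Y+D$. Since the latter is pseudo-effective, the pair has a minimal model by \cite[Theorem 1.2]{BCHM}. Thus there is a birational map $Y\dasharrow Y_0$ to a normal projective variety, extracting no divisor, such that on a common resolution $\alpha:Y'\to Y$, $\beta:Y'\to Y_0$ one has
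$$\alpha^*(K_Y+D)=P+N.$$
Here $P$ is a nef $\Q$-divisor, and $N$ is an effective $\beta$-exceptional $\Q$-divisor.

Let $D_0$ be the image of $D$ on $Y_0$, as a divisor. Let $D'$ be the union of $\alpha^{-1}(D)$ and the $\beta$-exceptional divisors; we may assume it is snc. It contains all divisors exceptional over $\p^r$. Hence it supports an effective divisor $E'$ with $H-\varepsilon E'$ ample for small $\varepsilon>0$. Put $L=\alpha^*(K_Y+D)-\lfloor N\rfloor$. Then
$$L+H=(P+H-\varepsilon E')+(N-\lfloor N\rfloor+\varepsilon E')$$
is $D'$-ample.

\emph{Step 2: there are few vector fields.} Let $\mathfrak t$ be the space of vector fields on $Y_0$ tangent to $D_0$. It is the Lie algebra of $\Gamma={\rm Aut}^0(Y_0,D_0)$, which is a linear group because $Y_0$ is rational. This group acts faithfully on $U_0=(Y_0)_{\rm reg}\setminus D_0$. The sections of multiples of $K_Y+D$ are logarithmic pluricanonical forms on $U_0$, so $\kb(U_0)\geq\kappa\geq0$. Therefore $U_0$ has no open subset of the form $\mathbb A^1\times U_1$, and $\Gamma$ contains no additive subgroup. So $\Gamma$ is a torus, and $U_0$ has an open subset of the form $\Gamma\times U_1$. This gives $\kappa\leq\dim U_1$, that is,
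\begin{equation}\label{few}
\dim\mathfrak t\leq r-\kappa.
\end{equation}

\emph{Step 3: there are many vector fields.} Let $\xi$ be general and let $\ell\in V^*$ vanish at its polar points. We claim that
\begin{equation}\label{many}
\omega_\xi(v)=\ell/\xi\quad\text{for some }v\in\mathfrak t.
\end{equation}
By Lemma~\ref{zeros}, the Koszul complex $\Omega_Y^\bullet(\log(D+H_\xi))\otimes\cO_Y(-K_Y-D)$, with differential $\omega_\xi\wedge$, resolves the restriction of its last term $\cO_Y(H_\xi)$ to the polar points. So the section $\ell/\xi$ has class zero. After pulling back, it also has class zero in the complex
$$\cK^\bullet=\Omega^\bullet_{Y'}(\log(D'+H_\xi))\otimes L^{-1}.$$
Consider the subcomplex $\cC^\bullet$ given by
$$\cC^r=\cK^r,\qquad \cC^{r-1}=\Omega^{r-1}_{Y'}(\log D')\otimes L^{-1},\qquad
\cC^p=\cK^p(-H_\xi)\quad(p\leq r-2).$$
By \eqref{split}, and up to the twist by $L^{-1}$, the quotient has terms $\Omega_H^p\oplus\omega_\xi\wedge\Omega_H^{p-1}$ for $p\leq r-2$ and $\omega_\xi\wedge\Omega_H^{r-2}$ for $p=r-1$. It is therefore acyclic, and $\ell/\xi$ has class zero in $\HH^r(\cC^\bullet)$.

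Theorem~\ref{van} gives $H^{j-1}(\cC^{r-j})=0$ for $j\geq2$. So in the hypercohomology spectral sequence only the first differential can reach $H^0(\cC^r)$. Consequently $\ell/\xi=\omega_\xi\wedge\tau$ with $\tau\in H^0(\cC^{r-1})$. Through the identification of $\Omega^{r-1}\otimes(\Omega^r)^{-1}$ with the tangent sheaf, $\tau$ is a rational vector field $v$ with $\omega_\xi(v)=\ell/\xi$. Over the generic point of a prime divisor of $Y_0$, both $\alpha$ and $\beta$ are isomorphisms and $N$ is absent. There $\cC^{r-1}$ is the sheaf of vector fields tangent to $D_0$. As $Y_0$ is normal, $v\in\mathfrak t$, and \eqref{many} follows.

\emph{Step 4: conclusion.} By \eqref{many}, the image of the linear map $v\mapsto\xi\cdot\omega_\xi(v)$ on $\mathfrak t$ contains a space of linear forms of dimension at least $r+1-\delta$. Together with \eqref{few} this proves (i).

If $\delta=\kappa+1$, then $\dim\mathfrak t=r-\kappa$ and the whole image consists of linear forms. Lift $v\in\mathfrak t$ to the unique $\C^*$-invariant rational vector field $\hat v$ on $V$ with $\hat v(f)=0$. Then $\xi\cdot\omega_\xi(v)=-\hat v(\xi)$. This is a linear form for general $\xi$, so $\hat v$ is a linear vector field. Hence the connected group of projective transformations preserving $X$ has dimension at least $r-\kappa$. Since it acts faithfully on $U$, it is a torus, as in Step 2. This proves (ii).

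Finally let $\delta=1$. Then $\kappa=0$ and $X$ is invariant under a maximal torus. So $X$ is a union of coordinate hyperplanes, and all of them occur because $\kb(U)\geq0$.
\end{proof}

The following consequence may be compared with \cite[Proposition 3.6]{CRS}, where the assumption concerns the singularities of the first polars.

\begin{Corollary}\label{lc}
Let $X$ be homaloidal and let $(\p^r,X)$ be log canonical. Then either $d\leq r$, or $X$ is a union of $r+1$ independent hyperplanes.
\end{Corollary}

\begin{proof}
One has $K_Y+D\geq\mu^*(K_{\p^r}+X)$, so $d\geq r+1$ implies $\kb(U)\geq0$.
\end{proof}

\begin{Example}
Let $f=x_0\cdots x_r(x_0+\cdots+x_j)$ with $1\leq j\leq r$. Then $U$ is the product of a torus with the complement of $j+2$ general hyperplanes in $\p^j$. So $\kb(U)=j$, while $\delta=b_r(U)=j+1$ by \cite[Corollary 4]{DP}. Thus Theorem~\ref{kod}(i) is sharp for every $r$ and every $\kappa$.
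\end{Example}

\section{Gordan--Noether maps}

\subsection{Relative critical loci}

Let $\pi:U\to T$ be a non-constant morphism to a smooth quasi-projective variety. Fix a smooth compactification $\bar T\subset\p^n$ with snc boundary $D_T$. Let $B\subset\bar T$ be the closure of $\pi(U)$ and put $m=\dim B$. We choose $Y$ so that $\pi$ extends to a morphism $Y\to\bar T$. Write $\pi=(F_0:\cdots:F_n)$, where the $F_i$ are forms without common factor. They have no common zero in $U$. A non-zero form $\Theta(F_0,\dots,F_n)$, with $\Theta$ homogeneous of positive degree, will be called \emph{vertical}.

\begin{Definition}
The morphism $\pi$ is a \emph{Gordan--Noether map} for $X$ if every vertical form $G$ has vanishing Hessian and satisfies $\delta(fG)=\delta(f)$.
\end{Definition}

Let $B^\circ$ be the smooth locus of $B\cap T$, and let $U^\circ\subset\pi^{-1}(B^\circ)$ be the open subset of $U$ where $\pi$ is a submersion onto $B^\circ$. Let $\Lambda$ be the variety of pairs $(x,\lambda)$, where $x\in V$ lies over $U^\circ$ and $\lambda\in T^*_{\pi(x)}B$. It is smooth and irreducible of dimension $r+1+m$. Define
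$$\Phi:\Lambda\to V^*,\quad \Phi(x,\lambda)=\varphi(x)-\pi^*\lambda,\qquad W_\xi=\Phi^{-1}(\xi).$$
Note that $\langle\Phi(x,\lambda),x\rangle=1$. So $W_\xi$ is identified with the set of points of $U^\circ\setminus H_\xi$ at which $\omega_\xi$ is the pull-back of a covector $\lambda$ on $B$.

Let $I\subset B\times V^*$ be the closure of the image of $\Psi=(\pi,\Phi)$. We define the \emph{excess} of $\pi$ to be
$$e=\dim I-(r+1)$$
if $\Phi$ is dominant, and $e=-1$ otherwise. If $\delta>0$, then $e\geq0$.

Suppose that $e\geq0$ and that $\xi$ is general. Then $W_\xi$ is smooth of pure dimension $m$. Each of its components $W$ meets any dense open subset of $\Lambda$ given in advance, and $\dim\pi(W)=e$.

\begin{Lemma}\label{ruled}
Through a general point of $W$, the component of the fibre of $\pi|_W$ is a dense open subset of an affine subspace $\Pi\subset V\times T_b^*B$ of dimension $m-e$. The function $f$ is a non-zero constant on $\Pi$.
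\end{Lemma}

\begin{proof}
Differentiating $\langle\Phi,x\rangle=1$, we get the following identity of one-forms on $\Lambda$:
$$\frac1d\,\dd\log f=\langle\lambda,\dd\pi\rangle-\langle\dd\Phi,x\rangle.$$
Near a general point, $\Psi$ is a submersion onto the smooth locus of $I$. The identity shows that there $\frac1d\log f=h\circ\Psi$ for a holomorphic function $h$ on $I$. It also shows that, on the fibre over $(b,\xi)$, the covector $(\lambda,-x)$ of $B\times V^*$ restricts to $\dd h$ on the tangent space to $I$. This condition defines an affine subspace of dimension ${\rm codim}\,I=m-e$, which is the dimension of the fibre.
\end{proof}

Fix a Hermitian metric on $\Omega^1_{\bar T}(\log D_T)$. For $b\in B^\circ$, give $T_b^*B$ the quotient norm.

\begin{Lemma}\label{estimate}
For general $\xi$ there is a constant $C$ such that $\|x\|\leq C(1+|\lambda|)$ for all $(x,\lambda)\in W_\xi$. If $|\lambda|$ tends to zero along a sequence in $W_\xi$, then every limit point of the corresponding points $x$ is a polar point.
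\end{Lemma}

\begin{proof}
Fix a metric on $\Omega^1_Y(\log D)$. The map $\pi^*\Omega^1_{\bar T}(\log D_T)\to\Omega^1_Y(\log D)$ is regular on the compact variety $Y$. Hence $|\omega_\xi(x)|\leq C'|\lambda|$ on $W_\xi$ for some $C'$. Off $H_\xi$, the form $\omega_\xi$ is a regular section of $\Omega^1_Y(\log D)$ which vanishes only at the polar points. Along $H_\xi$ it has a simple pole, whose leading coefficient vanishes nowhere because $D+H_\xi$ is snc. So near $H_\xi$ its norm is comparable to $\|x\|$. Both assertions follow.
\end{proof}

In particular, each $\Pi$ projects injectively to $T_b^*B$. It also projects injectively to $V$, because $x$ determines $\lambda$ on $W_\xi$.

\begin{Proposition}\label{GN}
If $e\leq0$, then $\pi$ is a Gordan--Noether map. If $e=0$, then in addition:
\begin{enumerate}
\item[{\rm(i)}] $\delta\geq1$;
\item[{\rm(ii)}] through a general point of $\p^r$ there passes an $m$-dimensional linear space which meets $X$ only along one of its hyperplanes, and on which $\pi$ is constant;
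\item[{\rm(iii)}] $2m<r$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\rho$ be the number of components of $W_\xi$ for general $\xi$, so that $\rho=0$ if $e=-1$. If $e=0$, each component is open in an affine space $\Pi$ which maps isomorphically onto some $T_b^*B$. On the whole of $\Pi$ we have $f\neq0$, $\pi(x)=b$ and $\varphi(x)-\pi^*\lambda=\xi$. So the point of $\Pi$ with $\lambda=0$ is a polar point. The polar points lie in $U^\circ$ and $W_\xi$ is smooth, so different components give different polar points. Hence $\rho\leq\delta$. This proves (i), and (ii) follows from Lemma~\ref{ruled}.

Let $G=G_0$ be vertical. Choose vertical forms $G_1,\dots,G_s$ of the same degree with no common zero in $U$. Put $f'=fG_0\cdots G_s$ and
$$\eta=\sum t_i\,\dd\log G_i,$$
with general constants $t_i$ subject to $\sum t_i=0$. Then $\eta=\pi^*\eta_B$ for a rational form $\eta_B$ on $B$.

On a log resolution of $V(f')$, let $v$ be the valuation of a boundary component. The residue of $\omega_\xi+\eta$ along it is $v(f)/d+\sum t_iv(G_i)$. This is non-zero for general $t_i$. That is clear if $v(f)>0$, and if $v(f)=0$ then some but not all of the $v(G_i)$ vanish. The residue along $H_\xi$ is $-1$. So the zeros of $\omega_\xi+\eta$, as a logarithmic form, are the points of the fibre of $\varphi+\eta$ over $\xi$. For general $\xi$ they are simple and lie in $U^\circ$. Their number is the top Chern class of the logarithmic cotangent bundle, which is $\delta(f')$ by Lemma~\ref{zeros}.

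Each of these zeros is a point of $W_\xi$ with $\lambda=-\eta_B(\pi(x))$, and every component of $W_\xi$ has at most one such point. By Lemma~\ref{super},
$$\delta\leq\delta(fG)\leq\delta(f')\leq\rho\leq\delta.$$
So $\delta(fG)=\delta$ for every vertical $G$.

If some vertical form had non-zero Hessian, the same would hold for $\delta+1$ general vertical forms of its degree. These are pairwise coprime, so their product $G$ would satisfy $\delta(fG)\geq\delta+1$ by Lemma~\ref{super}. This is impossible, and therefore $\pi$ is a Gordan--Noether map.

As for (iii), part (ii) gives $m\leq r-m$. Suppose that equality holds. Then the components of the general fibre of $\pi$ are affine spaces. Let $G$ be a vertical form prime to $f$. The function $f^{\deg G}/G^d$ is a unit on each of these affine spaces, hence constant on it, and so it is algebraic over $\C(B)$. Consequently no component of $X$ dominates $B$. Then $f$ divides a vertical form, and $\delta=0$ by Lemma~\ref{super}. This contradicts (i).
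\end{proof}

\subsection{Morphisms of general type}

Take a resolution $\tilde B\to B$, isomorphic over $B^\circ$, on which $\Omega^1_{B^\circ}$ extends to a locally free quotient $\cG$ of the pull-back of $\Omega^1_{\bar T}(\log D_T)$. Put $K_\pi=\det\cG$. If $\pi$ is dominant, we can take $\tilde B=\bar T$, and then $K_\pi=K_{\bar T}+D_T$.

\begin{Theorem}\label{main}
With the above notation:
\begin{enumerate}
\item[{\rm(i)}] if $K_\pi$ is big, then $\delta\geq e+1$;
\item[{\rm(ii)}] if a positive multiple of $K_\pi$ is effective and $\delta=0$, then $e=-1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Proposition~\ref{GN}(i) we may assume $e\geq1$. We must show that $\delta\geq e+1$ if $K_\pi$ is big, and that $\delta\geq1$ if a multiple of $K_\pi$ is effective. Fix a general $\xi$ and a component $W$ of $W_\xi$.

\emph{Step 1: the variety of rulings.} Let $Z$ be a smooth projective model of the algebraic closure of $\C(\pi(W))$ in $\C(W)$. It has dimension $e$, and its general point $z$ corresponds to an affine space $\Pi_z$ as in Lemma~\ref{ruled}. We may assume that the natural map $p:Z\to\tilde B$ is a morphism. It is generically finite onto its image.

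Since $f/\xi^d$ is constant on each $\Pi_z$, it descends to a rational function $u$ on $Z$. Put $\bar\omega=\frac1d\,\dd\log u$, and consider the generically surjective rational map of vector bundles
\begin{equation}\label{ev}
p^*\cG\oplus\cO_Z\dasharrow\Omega^1_Z,\qquad(\lambda,s)\mapsto s\,\bar\omega-p^*\lambda.
\end{equation}
After blowing up $Z$, its kernel extends to a subbundle $\cV$ of rank $m-e+1$. Let $E$ be the quotient bundle, of rank $e$, and let $w\in H^0(E)$ be the image of $(0,1)$. If $P=\det\cV^*$, then
$$\det E=p^*K_\pi\otimes P.$$
Let $\Delta$ be an snc divisor containing the preimage of $D_T$ and the divisor of $u$. Then \eqref{ev} induces an injective map of sheaves $E\to\Omega^1_Z(\log\Delta)$ which sends $w$ to $\bar\omega$. Indeed, $E$ is a locally free quotient of the pull-back of $\Omega^1_{\bar T}(\log D_T)\oplus\cO$, on which the map is regular. All of this is preserved by further blow-ups of $Z$.

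\emph{Step 2: sections of $P$.} On $W$ we have $\omega_\xi=\langle\lambda,\dd\pi\rangle$. Hence $(\lambda,1)\in\cV_z$ for general $z$ and all $(x,\lambda)\in\Pi_z$. The resulting affine map $\Pi_z\to\{\lambda:(\lambda,1)\in\cV_z\}$ is injective, and both spaces have dimension $m-e$. So it is bijective. This identifies $W$ birationally with the smooth irreducible variety
$$\tilde W=\{(z,\lambda):(\lambda,1)\in\cV_z\},$$
which is an open subset of the projective bundle of $\cV$.

Let $\iota_z:\cV_z\to V$ be the linear map with $\iota_z(\lambda,1)=x$. By Lemma~\ref{estimate}, $\|\iota_z(\lambda,s)\|\leq C(|\lambda|+|s|)$ on a dense open subset of $Z$. Being rational and bounded, $\iota$ extends to a regular map $\cV\to V\otimes\cO_Z$. Its maximal minors are sections of $P$. At a general point $z$ they are the Pl\"ucker coordinates of the linear space $\iota_z(\cV_z)$. This space cuts the hyperplane $\xi=1$ along the projection of $\Pi_z$, so it determines $z$. Thus $|P|$ defines a map which is birational onto its image, and
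\begin{equation}\label{plucker}
P\text{ is big},\qquad h^0(P)\geq e+1.
\end{equation}

Put $M=p^*K_\pi$ in case (i) and $M=\det E$ in case (ii). As $\xi$ is general, $p(Z)$ is not contained in any proper closed subset of $\tilde B$ given in advance. So $M$ is big in both cases. The bundle $Q=\det E\otimes M^{-1}$ is $P$ in case (i) and $\cO_Z$ in case (ii). By \eqref{plucker} it remains to prove that
\begin{equation}\label{goal}
h^0(Q)\leq\delta.
\end{equation}
Blowing up again, we may assume that $L=M(-N)$ is $\Delta$-ample for some effective divisor $N$.

\emph{Step 3: the zeros of $w$.} Let $\Sigma$ be the zero set of $w$. One has $z\in\Sigma$ if and only if $(z,0)\in\tilde W$. Approximating $(z,0)$ by general points of $\tilde W$ and using Lemma~\ref{estimate}, we see that $p(z)$ is the image of a polar point. The set $\Sigma$ may have positive dimension, so we deform $w$.

Choose a very ample line bundle $\cO(1)$ on $\tilde B$ such that $\cG(1)$ is globally generated. Let $g$ be a section of $\cO(1)$ which does not vanish at the images of the polar points, and let $\eta$ be a general section of $\cG(1)$. We use the same symbols for the pull-backs to $Z$. Let $w_t\in H^0(E(1))$ be the image of $(t\eta,g)$. The zero set of $w_0=gw$ is the disjoint union of $\Sigma$ and $\{g=0\}$.

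We claim that, for small $t\neq0$, the section $w_t$ has at most $\delta$ zeros near $\Sigma$, and that they are simple. Where $g\neq0$, the zeros of $w_t$ are the intersection points of $\tilde W$ with the graph of $t\eta/g$. By global generation and generic smoothness, for all but finitely many $t$ this intersection is finite and transversal, and it lies in a dense open subset of $\tilde W$ identified with an open subset of $W$. A zero close to $\Sigma$ thus corresponds to a point $(x,\lambda)\in W$ with $\lambda=t\eta/g$ small. By Lemma~\ref{estimate}, $x$ is close to a polar point. It is a zero of $\omega_\xi-t\,\pi^*(\eta/g)$, and by the implicit function theorem this form has just one zero near each polar point. Since $x$ determines $z$, the claim follows.

\emph{Step 4: proof of \eqref{goal}.} Let $R=\C[[t]]$. On $Z\times{\rm Spec}\,R$ consider the complexes $\cS^\bullet\subset\cT^\bullet$ with differential $w_t\wedge$ and terms
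$$\cS^a=(\textstyle\bigwedge^aE)(a-e)\otimes M^{-1},\qquad
\cT^a=\Omega_Z^a(\log\Delta)(a-e)\otimes L^{-1},\qquad0\leq a\leq e.$$
Note that $\cS^e=Q$. The bundles $L(e-a)$ are $\Delta$-ample, so Theorem~\ref{van} gives $\HH^{e-1}(\cT^\bullet/t\cT^\bullet)=0$. Therefore $\HH^e(\cT^\bullet)$ has no $t$-torsion.

The zero scheme of $w_t$ is proper over the complete local ring $R$. So it is the disjoint union of two closed subschemes, whose special fibres are supported on $\Sigma$ and on $\{g=0\}$. Accordingly the Koszul complex $\cS^\bullet$ splits as $\cS_1^\bullet\oplus\cS_2^\bullet$ in the derived category. By Step 3, the $R$-module $\HH^e(\cS_1^\bullet)$ has rank at most $\delta$. Thus \eqref{goal} follows once we show that the composite
$$\gamma:\ H^0(Q)\otimes R\to\HH^e(\cS^\bullet)\to\HH^e(\cS_1^\bullet)\to\HH^e(\cT^\bullet)$$
is injective.

Let $\cS_0^\bullet=\bigwedge^\bullet E\otimes M^{-1}$ and $\cT_0^\bullet=\Omega_Z^\bullet(\log\Delta)\otimes L^{-1}$ be the complexes on $Z$ with differential $w\wedge$. Setting $t=0$ and multiplying by $g^{e-a}$ in degree $a$ gives compatible maps $\cS^\bullet\to\cS_0^\bullet$ and $\cT^\bullet\to\cT_0^\bullet$. The first one is zero on $\cS_2^\bullet$, because the cohomology sheaves of $\cS_2^\bullet$ and $\cS_0^\bullet$ have disjoint supports. So, for $\sigma\in H^0(Q)\otimes R$, the image of $\gamma(\sigma)$ in $\HH^e(\cT_0^\bullet)$ is the class of $\sigma|_{t=0}$.

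By Theorem~\ref{van}, $H^0(\cT_0^e)$ injects into $\HH^e(\cT_0^\bullet)$. Hence every $\sigma\in\ker\gamma$ is divisible by $t$. Since the target of $\gamma$ has no $t$-torsion, $\sigma/t$ is again in $\ker\gamma$. Iterating, we get $\sigma=0$.
\end{proof}

\subsection{Structure of homaloidal hypersurfaces}

\begin{Corollary}\label{structure}
Let $\pi:U\to T$ be a non-constant morphism to a smooth quasi-projective variety.
\begin{enumerate}
\item[{\rm(i)}] Let $X$ be homaloidal. Suppose that $\pi$ is dominant and $T$ is of log general type, or that $T$ is a torus and $B\cap T$ has finite stabilizer. Then $\pi$ is a Gordan--Noether map, and conclusions {\rm(ii)} and {\rm(iii)} of Proposition~\ref{GN} hold.
\item[{\rm(ii)}] Let $X$ have vanishing Hessian. Suppose that $\pi$ is dominant and $\kb(T)\geq0$. Then $G$ and $fG$ have vanishing Hessian for every vertical form $G$.
\end{enumerate}
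\end{Corollary}

\begin{proof}
By Theorem~\ref{main} and Proposition~\ref{GN}, we only have to check that $K_\pi$ is big in the case of a torus. Take $\bar T$ toric. Then $K_\pi$ is the pull-back of the Pl\"ucker bundle under the Gauss map $b\mapsto T_bB\subset{\rm Lie}\,T$. In logarithmic coordinates the general fibres of this map are locally affine subspaces \cite[(2.10)]{GH}. Being algebraic, their components are open in cosets of subtori. There are only countably many subtori, so the subtorus does not vary, and it stabilizes $B\cap T$. Hence it is trivial, and the Gauss map is generically finite.
\end{proof}

\begin{Example}
For any non-zero form $\Theta$, the form $f=\Theta(x_0,\dots,x_m)\sum x_iy_i$ is homaloidal in $\p^{2m+1}$. Indeed, if $\varphi(x,y)=(\xi,\eta)$, then $x$ is proportional to $\eta$, the scalar is fixed by $\langle\xi,x\rangle=(d-1)/d$, and $y$ is then found linearly. The complement maps onto $\p^m\setminus V(\Theta)$, which is of log general type for general $\Theta$ of degree at least $m+2$. So the bound $2m<r$ is sharp.
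\end{Example}

\begin{Corollary}\label{components}
Let $X$ be homaloidal, with irreducible components $V(f_0),\dots,V(f_s)$.
\begin{enumerate}
\item[{\rm(i)}] If $f_0,\dots,f_s$ are algebraically independent, then either $X$ has at most $r$ components or it is a union of $r+1$ independent hyperplanes.
\item[{\rm(ii)}] Otherwise $X$ admits a Gordan--Noether map, with image of some dimension $m\geq1$, such that all but at most $r-2m$ of the $f_i$ divide a vertical form. In particular, the product of the $f_i$ dividing it has vanishing Hessian.
\end{enumerate}
\end{Corollary}

\begin{proof}
The Laurent monomials of degree zero in the $f_i$ form the character lattice of a torus $T_1$ of dimension $s$. They define a morphism $U\to T_1$. The closure $B_1$ of its image lies in no coset of a proper subtorus, and $B_1=T_1$ if and only if the $f_i$ are algebraically independent. In that case $s\leq r$. If $s=r$, then $\kb(U)\geq0$ and Theorem~\ref{kod}(iii) applies. This proves (i).

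Suppose $B_1\neq T_1$, and let $T_0$ be the connected stabilizer of $B_1$. Then $B_1/T_0$ has dimension $m\geq1$ and finite stabilizer. So Corollary~\ref{structure} applies to $\pi:U\to T_1/T_0$. In particular $U$ is swept out by $m$-dimensional affine spaces. Units are constant on these, whence
$$\dim T_0+m=\dim B_1\leq r-m.$$
The characters of $T_1/T_0$ form a lattice of rank $s-\dim T_0$ of monomials of degree zero. So they involve at least $s+1-\dim T_0$ of the $f_i$. Each corresponding component is a zero or a pole of a function pulled back by $\pi$, so it does not dominate the image of $\pi$. Hence the product of these $f_i$ divides a vertical form, and it has vanishing Hessian by Lemma~\ref{super}. At most $\dim T_0\leq r-2m$ components remain.
\end{proof}

\section{Adjoint divisors and hypersurfaces of large degree}

We now allow the target to be a projective space, and we ask for positivity on $Y$ instead. Let $\pi:U\to\p^n$ be a non-constant morphism, extended to $Y$, and put $F=\pi^*\cO_{\p^n}(1)$. There is no restriction on $\delta$.

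\begin{Theorem}\label{adjoint}
Suppose that, for some integer $k\geq1$, the divisor
$$K_Y+D+kH-\bigl(k(\delta+2)-2\bigr)F$$
is big. Then $e\leq0$. In particular $\pi$ is a Gordan--Noether map.
\end{Theorem}

\begin{proof}
Put $M=K_Y+D+kH-k\delta F$, so that $M-2(k-1)F$ is big. Choose a birational morphism $\alpha:Y'\to Y$, an snc divisor $D'\supset\alpha^{-1}(D)$ and an effective divisor $N$ such that, with $L=\alpha^*M-N$, the bundle $L-2(k-1)F$ is $D'$-ample. Then $L-2iF$ is $D'$-ample for all $i<k$. Now choose $\xi$ general.

Let $\theta_1,\dots,\theta_s\in H^0(\Omega^1_Y(2F))$ be the pull-backs of sections generating $\Omega^1_{\p^n}(2)$. Let $b_1,\dots,b_s$ be variables, and let $S_i$ be the tensor product of $\cO(2iF)$ with the space of forms of degree $i$ in them. We use the differential
$$\partial=\Bigl(\omega_\xi+\sum b_l\theta_l\Bigr)\wedge,$$
discarding terms of degree at least $k$ in the $b_l$. On $Y'$ define three complexes:
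\begin{align*}
\cK^p&=\bigoplus_{0\leq i<k}\Omega^p_{Y'}(\log(D'+H_\xi))\otimes S_i\otimes L^{-1},\\
\cK_1^p&=\bigoplus_{0\leq i<k+p-r}\Omega^p_{Y'}(\log(D'+H_\xi))\otimes S_i\otimes L^{-1},\\
\cK_2^p&=\bigoplus_{0\leq i<k+p-r}\Omega^p_{Y'}(\log D')\bigl((k+p-r-i)H_\xi\bigr)\otimes S_i\otimes L^{-1}.
\end{align*}
In $\cK_1^\bullet$ and $\cK_2^\bullet$ no term is ever discarded. Write $\cK^\bullet(*H_\xi)$ for $\cK^\bullet$ with arbitrary poles along $H_\xi$. Then $\cK_1^\bullet$ is contained in both $\cK^\bullet$ and $\cK_2^\bullet$, and these are contained in $\cK^\bullet(*H_\xi)$. We claim that
\begin{equation}\label{inj}
\HH^r(\cK_2^\bullet)\to\HH^r(\cK^\bullet(*H_\xi))\quad\text{is injective.}
\end{equation}
This follows from three observations.

First, $\cK^\bullet\to\cK^\bullet(*H_\xi)$ is a quasi-isomorphism, because both complexes are acyclic near $H_\xi$.

Second, Theorem~\ref{van} gives $\HH^{r-1}(\cK^\bullet/\cK_1^\bullet)=0$. So $\HH^r(\cK_1^\bullet)$ injects into $\HH^r(\cK^\bullet)$.

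Third, $\cK_1^\bullet\to\cK_2^\bullet$ is a quasi-isomorphism. To see this, filter $\cK_2^\bullet$ by its intersections with the complexes $\cK^\bullet(\nu H_\xi)$, $\nu\geq0$. The step $\nu=0$ is $\cK_1^\bullet$. Put $j=k+p-r-i$. By \eqref{split}, and up to twists, the graded piece of index $\nu\geq1$ consists of the summands $\Omega_H^p\otimes S_i$ with $j\geq\nu$ and the summands $\omega_\xi\wedge\Omega_H^{p-1}\otimes S_i$ with $j\geq\nu+1$. The operator $\sum b_l\theta_l\wedge$ preserves each of these two kinds. The operator $\omega_\xi\wedge$ raises $j$ by one and maps the first kind isomorphically onto the second. So the graded piece is the cone of an isomorphism and is acyclic. This proves \eqref{inj}.

Suppose now that $e\geq1$, and let $W$ be a component of $W_\xi$. Through the image of each polar point choose a hyperplane of $\p^n$ not containing $\pi(W)$. Let $\sigma$ be the pull-back of the product of the $k$-th powers of their equations. It is a section of $k\delta F=K_Y+D+kH-M$ which does not vanish identically on $W$. So it defines a section of the summand $i=0$ of $\cK_2^r$.

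Consider the analogue of $\cK^\bullet(*H_\xi)$ on $Y$, formed with $D$ and $M$ in place of $D'$ and $L$. Locally it is a Koszul complex over $\cO_Y[b]/(b)^k$. By Lemma~\ref{zeros} it is acyclic away from the polar points. At each polar point its only cohomology is a copy of $\C[b]/(b)^k$ in degree $r$, which is annihilated by the $k$-th power of the maximal ideal. Hence $\sigma$ has class zero in this complex. Pulling back to $Y'$ and using \eqref{inj}, we find that $\sigma$ has class zero in $\HH^r(\cK_2^\bullet)$.

In particular, near a general point $x$ of $W$ there is an identity of polynomials in $b$,
$$\sigma=\Bigl(\omega_\xi+\sum b_l\theta_l\Bigr)\wedge\tau(b).$$
Since $\omega_\xi(x)$ is pulled back from $B$, there is a value of $b$ for which the first factor vanishes at $x$. So $\sigma(x)=0$, a contradiction.
\end{proof}

\begin{Example}
The homaloidal scrolls in $\p^3$ with a line of multiplicity $d-1$, studied in \cite[Section 3.2]{CRS}, have equations
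$$f=\Theta(x_2,x_3)(x_0x_2+x_1x_3)+C(x_2,x_3).$$
Take $\Theta$ reduced of degree $d-2$, and $C$ of degree $d$ prime to $\Theta$. Let $\pi=(x_2:x_3)$. On the blow-up of the multiple line, the reduced total transform of $X$ is snc except at points with local equation $z(z-xy)=0$. So it is log canonical, and its log canonical class is $(d-3)F-H$. With $k=2$ and $\delta=1$, the divisor in Theorem~\ref{adjoint} is therefore at least $H+(d-7)F$. Thus the criterion applies to these irreducible surfaces for all $d\geq7$.
\end{Example}

In the two families of unbounded degree that we have displayed, the growth of the degree takes place along a Gordan--Noether map. Theorems~\ref{main} and \ref{adjoint} show that this is forced as soon as a suitable morphism exists. We have not been able to produce such a morphism from the size of the degree alone.

\begin{Question}\label{question}
Is there a number $d(r)$ such that every reduced homaloidal hypersurface in $\p^r$ of degree greater than $d(r)$ admits a Gordan--Noether map?
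\end{Question}

\end{document}
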